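\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=30mm]{geometry}

\def\FF{\mathbb F}
\def\calD{{\mathcal D}} \def\calP{{\mathcal P}} \def\calB{{\mathcal B}}
\def\calA{{\mathcal A}} \def\calT{{\mathcal T}} \def\calF{{\mathcal F}}
\def\calO{{\mathcal O}}
\def\l{\langle} \def\r{\rangle}
\def\Aut{{\sf Aut}} \def\Sym{{\rm Sym}} \def\Adm{{\rm Adm}} \def\Cob{{\rm Cob}}
\def\PG{{\rm PG}} \def\AG{{\rm AG}} \def\AGL{{\rm AGL}}
\def\leq{\leqslant} \def\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Locally projective Steiner systems}
\author{Claude}
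\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a recursive classification of the finite Steiner systems $S(t,t+1,v)$ whose derived triple systems are all projective. In particular, every finite semi-Boolean quadruple system is nilpotent, and for $v$ a power of $2$ there are $2^{\Theta(v)}$ such systems of order $v$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Steiner system} $S(t,t+1,v)$ is a pair $\calD=(\calP,\calB)$, where $\calP$ is a set of $v$ points and $\calB$ is a set of blocks, such that:
\begin{itemize}
\item each block is a $(t+1)$-subset of $\calP$, and
\item each $t$-subset of $\calP$ lies in exactly one block.
\end{itemize}
The number $v$ is the {\it order} of $\calD$. For $t=2$ or $3$ one speaks of a {\it triple system} or a {\it quadruple system}. Systems are finite unless we say otherwise.

Let $X\subset\calP$ with $|X|<t$. The sets $B\setminus X$, for $X\subset B\in\calB$, form the {\it derived system} of $\calD$ at $X$, which is a triple system when $|X|=t-2$. A triple system is {\it projective} if it consists of the points and lines of a projective space over $\FF_2$. The points and planes of $\AG(m,2)$ form the {\it Boolean} quadruple system $\calA_m$, and every derived triple system of $\calA_m$ is projective.

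\begin{definition}
A Steiner system $S(t,t+1,v)$ with $t\geq3$ is {\it locally projective} if all its derived triple systems are projective. Locally projective quadruple systems are also known as {\it semi-Boolean} systems.
\end{definition}

\noindent{\bf Problem A.} Determine the locally projective Steiner systems.
\smallskip

It was once conjectured that the Boolean systems are the only examples with $t=3$. Guelzow \cite{Gue} disproved this in 1993, and he also constructed examples of arbitrarily large nilpotency class. Here nilpotency refers to the ternary algebra, or {\it SQS-skein}, of the system; the structure of nilpotent quadruple systems was described by Armanious and Guelzow \cite{AG}. Buratti and Del Fra related semi-Boolean systems to dimensional dual hyperovals \cite{BD1}. They also constructed at least $2^{\lfloor 3(m-4)/2\rfloor}$ non-isomorphic resolvable semi-Boolean systems of order $2^m$, see \cite{BD2}. As far as we know, it has remained open whether a finite semi-Boolean system must be nilpotent, and even whether one with more than two points can be simple.

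The objects needed to state the answer are as follows. Let $\calD$ be a quadruple system. For distinct points $a,b$, let $\tau_{ab}$ be the involution of $\calP$ that interchanges $a$ and $b$, and interchanges $c$ and $d$ whenever $\{a,b,c,d\}$ is a block. Put $\tau_{aa}=1$, and let $G(\calD)$ be the group generated by all the $\tau_{ab}$. A function $\omega:\calB\to\FF_2$ is {\it admissible} if, for every point $a$, there is a function $\varphi_a:\calP\to\FF_2$ with
\[\omega(B)=\sum_{x\in B}\varphi_a(x)\quad\mbox{for all blocks $B$ containing $a$.}\]
Any function $\omega:\calB\to\FF_2$ defines a quadruple system $\calD[\omega]$ on $\calP\times\FF_2$, called a {\it doubling} of $\calD$ (Construction \ref{cons}).

Our main result reduces Problem A to linear algebra over $\FF_2$, one doubling at a time. No assumption is made on automorphisms.

\begin{theorem}\label{main}
Let $\calD$ be a locally projective $S(t,t+1,v)$ with $v>t+1$. Then $t=3$ and $v=2^m$ with $m\geq3$, and the following hold.
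\begin{itemize}
\item[\bf(1)] $\calD\cong\calD'[\omega]$, where $\calD'$ is a locally projective quadruple system of order $v/2$ and $\omega$ is admissible. Conversely, every such doubling is locally projective.
\item[\bf(2)] $G(\calD)$ is a $2$-group, and $\calD$ is nilpotent of class at most $m-2$. For every $m\geq3$, this class is attained by a system generated by four points.
\item[\bf(3)] The number $N(v)$ of locally projective quadruple systems of order $v$, up to isomorphism, satisfies $N(8)=1$, $N(16)=2$ and
\[\tfrac12v-2m^2\leq\log_2N(v)<v.\]
\end{itemize}
\end{theorem}

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.3}
\caption{Locally projective quadruple systems of order $2^m$, $m\geq4$}\label{tab}
\centering
\begin{tabular}{cccc}
\toprule
$\calD$ & Class & Remark & Example\\
\midrule
$\calA_m$ & $1$ & Boolean & \\
$\calA_{m-1}[\omega_g]$, $\deg g\geq3$ & $2$ & $2^{2^{m-1}-O(m^2)}$ isomorphism types & \ref{ex:RM}\\
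$\calT_m$ & $m-2$ & generated by four points & \ref{ex:tower}\\
\bottomrule
\end{tabular}
\end{table}

\noindent{\bf Remark on Theorem \ref{main}.} The families in Table \ref{tab} give the lower bounds in parts {\bf(2)} and {\bf(3)}. The lower bound in {\bf(3)} is exponential in $v$, whereas that of \cite{BD2} is polynomial in $v$. Finiteness cannot be dropped: Example \ref{ex:inf} is an infinite locally projective system which is generated by four points and has trivial centre.

\begin{corollary}\label{cor}
Let $\calD$ be a locally projective quadruple system of order $v\geq4$. Then $\calD$ is resolvable. If $\Aut(\calD)$ is primitive on the points, in particular if it is $2$-homogeneous, then $\calD$ is Boolean.
\end{corollary}

The main step is to show that the products of the maps $\tau_{ab}$ along closed walks form a $2$-group. We do this by letting the group $\FF_2^{\,v}$ act on a set of frames. This adapts the known covering of rectagraphs by hypercubes, see \cite[Section 4.3]{BCN} and \cite{BDFP}. A similar count underlies the solvability theorem of Etingof, Schedler and Soloviev \cite{ESS}. No result of the cited papers is used in our proofs.

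Section \ref{sec-pre} sets up the algebra of quadruple systems and the doubling construction, and Section \ref{sec-exam} contains the examples. Three things then have to be proved:
\begin{itemize}
\item[\bf(A)] a locally projective quadruple system with $v>1$ has a non-trivial centre;
\item[\bf(B)] such a system has few admissible functions;
\item[\bf(C)] there is no example with $t\geq4$ and $v>t+1$.
\end{itemize}
These occupy Sections \ref{sec-three}, \ref{sec-count} and \ref{sec-four}, in this order.

We use the following conventions:

- permutations act on the left, so $gh$ means first $h$, then $g$;

- $\dim$ is dimension over $\FF_2$;

- $\deg g$ is the degree of $g:\FF_2^m\to\FF_2$ as a multilinear polynomial.

\section{Locally projective quadruple systems}\label{sec-pre}

Let $\calD=(\calP,\calB)$ be a quadruple system. We allow the orders $1$ and $2$, for which there are no blocks. Put $\mu(a,b,c)=\tau_{ab}(c)$. Then $\mu$ is symmetric in its three arguments, and
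\begin{equation}\label{eq:skein}
\mu(a,a,b)=b,\qquad \mu(a,b,\mu(a,b,c))=c.
\end{equation}
Conversely, a symmetric operation satisfying \eqref{eq:skein} defines a quadruple system, whose blocks are the sets $\{a,b,c,\mu(a,b,c)\}$ with $a,b,c$ distinct. A {\it subsystem} is a subset closed under $\mu$.

For a point $a$, write $b+_ac=\mu(a,b,c)$. This is the Steiner loop of the derived system at $a$, with zero $a$. The derived system is projective if and only if $(\calP,+_a)$ is a vector space over $\FF_2$. Thus $\calD$ is locally projective if and only if
\begin{equation}\label{eq:loc}
\tau_{ab}\tau_{ac}=\tau_{a,\mu(a,b,c)}\quad\mbox{for all }a,b,c\in\calP.
\end{equation}
In this case $v$ is a power of $2$, and $T_a=\{\tau_{ab}\mid b\in\calP\}$ is the translation group of $(\calP,+_a)$. So $T_a$ is elementary abelian and regular on $\calP$. We define the {\it centre} of $\calD$ to be
\[Z(\calD)=\bigcap_{a\in\calP}T_a.\]

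\begin{lemma}\label{lem:centre}
Let $\calD$ be a locally projective quadruple system, possibly infinite.
\begin{itemize}
\item[\rm(1)] $Z(\calD)$ is the centralizer of $G(\calD)$ in $\Sym(\calP)$. It is semiregular, and it is normalized by $\Aut(\calD)$.
\item[\rm(2)] For $Z\leq Z(\calD)$, the operation $\mu$ induces a locally projective system $\calD/Z$ on the set of $Z$-orbits.
\item[\rm(3)] $Z(\calD)$ is transitive if and only if $\calD$ is Boolean.
\end{itemize}
\end{lemma}

\begin{proof}
A regular abelian group is its own centralizer in the symmetric group. The groups $T_a$ generate $G(\calD)$, and they are permuted by $\Aut(\calD)$. This gives (1).

For $z\in Z(\calD)$ we have $\mu(a,b,z(c))=z(\mu(a,b,c))$, and by symmetry the same holds in the other two arguments. So $\mu$ is well defined on $Z$-orbits, and the identities \eqref{eq:skein} and \eqref{eq:loc} are inherited. This gives (2).

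Suppose that $Z(\calD)$ is transitive, and fix a point $o$. Then all the groups $T_a$ are equal. Both $\tau_{ab}$ and $\tau_{oa}\tau_{ob}$ lie in this regular group and map $a$ to $b$, so they coincide. Hence $\mu(a,b,c)=a+_ob+_oc$, and $\calD$ is Boolean. The converse is clear.
\end{proof}

The system $\calD$ is {\it nilpotent of class $c$} if one reaches a single point after factoring out the centre $c$ times, and not earlier. This is the usual notion of nilpotency for SQS-skeins, see \cite{AG}.

The following twisted form of the classical doubling construction is well known. It is a central extension in the sense of \cite{AG}.

\begin{construction}\label{cons}
Let $\calD=(\calP,\calB)$ be a quadruple system and let $\omega:\calB\to\FF_2$. If $a,b,c$ are distinct, let $\omega(a,b,c)$ be the value of $\omega$ on the block containing them. Otherwise put $\omega(a,b,c)=0$. Define $\calD[\omega]$ on $\calP\times\FF_2$ by
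\[\mu\big((a,\alpha),(b,\beta),(c,\gamma)\big)=\big(\mu(a,b,c),\ \alpha+\beta+\gamma+\omega(a,b,c)\big).\]
Write $\iota$ for the map $(a,\alpha)\mapsto(a,\alpha+1)$. Its orbits are called {\it fibres}.
\end{construction}

This operation is symmetric. It satisfies \eqref{eq:skein}, because $\omega(a,b,\mu(a,b,c))=\omega(a,b,c)$. Note that $\iota$ is an automorphism of $\calD[\omega]$, and that $\iota=\tau_{p,\iota(p)}$ for every point $p$.

For $\psi:\calP\to\FF_2$, put $\partial\psi(B)=\sum_{x\in B}\psi(x)$. These functions form a subspace $\Cob(\calD)$ of the space $\Adm(\calD)$ of admissible functions. Let
\[H(\calD)=\Adm(\calD)/\Cob(\calD).\]

\begin{lemma}\label{lem:cons}
Let $\calD$ be a locally projective quadruple system.
\begin{itemize}
\item[\rm(1)] $\calD[\omega]$ is locally projective if and only if $\omega$ is admissible. In this case $\iota\in Z(\calD[\omega])$ and $\calD[\omega]/\l\iota\r=\calD$.
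\item[\rm(2)] If $1\ne z\in Z(\calD)$, then $\calD\cong(\calD/\l z\r)[\omega]$ for some admissible $\omega$.
\item[\rm(3)] There is an isomorphism $\calD[\omega]\to\calD[\omega']$ preserving each fibre if and only if $\omega+\omega'\in\Cob(\calD)$.
\item[\rm(4)] If a subsystem of $\calD[\omega]$ meets each fibre exactly once, then $\omega\in\Cob(\calD)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $\iota$ is an automorphism, it suffices to consider the points $(a,0)$. The loop at $(a,0)$ has addition
\[(b,\beta)+(c,\gamma)=(b+_ac,\ \beta+\gamma+\omega(a,b,c)).\]
If it is a vector space, then its projection onto $(\calP,+_a)$ has a linear section $b\mapsto(b,\varphi_a(b))$. This means that $\varphi_a(a)=0$ and
\[\omega(a,b,c)=\varphi_a(b)+\varphi_a(c)+\varphi_a(b+_ac)\quad\mbox{for all }b,c.\]
Conversely, given such a function, the map $(b,\beta)\mapsto(b,\beta+\varphi_a(b))$ is an isomorphism from the loop onto $(\calP,+_a)\times\FF_2$. In the definition of admissibility we may assume $\varphi_a(a)=0$, by adding a constant, and the displayed equation holds automatically when $a,b,c$ are not distinct. This proves the equivalence. The last statement follows from $\iota=\tau_{p,\iota(p)}$.

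(2) Identify $\calP$ with $\overline{\calP}\times\FF_2$, where $\overline{\calP}$ is the set of $\l z\r$-orbits, so that $z$ becomes $\iota$. Since $\mu$ commutes with $z$ in each argument, it has the form in Construction \ref{cons} for some symmetric function $f(a,b,c)$ in place of $\omega(a,b,c)$. By \eqref{eq:skein}, $f(a,a,b)=0$ and $f(a,b,\mu(a,b,c))=f(a,b,c)$. So $f$ comes from a function $\omega$ on blocks, which is admissible by (1).

(3) A bijection preserving each fibre has the form $(a,\alpha)\mapsto(a,\alpha+\psi(a))$. It is an isomorphism exactly when $\omega+\omega'=\partial\psi$.

(4) The set $\{(a,\psi(a))\mid a\in\calP\}$ is closed under $\mu$ exactly when $\omega=\partial\psi$.
\end{proof}

\section{Infinite families}\label{sec-exam}

We now construct the systems of Table \ref{tab}, and one infinite system.

\begin{example}\label{ex:RM}
Let $V=\FF_2^m$ be the point set of $\calA_m$, and let $g:V\to\FF_2$. Define
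\[\omega_g(\{a,\,a+x,\,a+y,\,a+x+y\})=g(0)+g(x)+g(y)+g(x+y).\]
The value depends only on the subspace $\l x,y\r$. The function $\omega_g$ is admissible, with $\varphi_a(b)=g(a+b)$.

We claim that $\omega_g\in\Cob(\calA_m)$ if and only if $\deg g\leq2$. If $\deg g\leq2$, then the second differences of $g$ are constant, so $\omega_g=\partial g$. Conversely, suppose that $\omega_g=\partial\psi$. Then the second differences of $\psi$ are constant, so $\deg\psi\leq2$. Moreover $g+\psi$ sums to zero on every plane through $0$, so it is affine. Hence $\deg g\leq2$, as claimed. Since $g\mapsto\omega_g$ is linear, it follows that
\begin{equation}\label{eq:RM}
\dim H(\calA_m)\geq2^m-1-\tfrac12m(m+1).
\end{equation}

If $\calA_m[\omega_g]$ is Boolean, then its projection onto $V$ is an affine map and has an affine section, so $\omega_g\in\Cob(\calA_m)$ by Lemma \ref{lem:cons}(4). Thus $\calA_m[\omega_g]$ has class $2$ whenever $\deg g\geq3$.
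\end{example}

\begin{example}\label{ex:tower}
Let $\calD$ be locally projective of order at least $8$, and let $1\ne z\in Z(\calD)$. Put $\omega^z(B)=1$ if $z(B)=B$, and $\omega^z(B)=0$ otherwise. Since $z=\tau_{a,z(a)}$, a block through $a$ is $z$-invariant exactly when it contains $z(a)$. So $\omega^z$ is admissible, with $\varphi_a$ the indicator function of $z(a)$. Let $\widetilde{\calD}=\calD[\omega^z]$.
\smallskip

\noindent{\bf(1)} {\it The centre of $\widetilde{\calD}$ is $\l\iota\r$.}

Let $u\in Z(\widetilde{\calD})$. It commutes with $\iota$, so it induces a permutation $y$ of $\calP$, and $y\in Z(\calD)$ by Lemma \ref{lem:centre}(1). If $y=1$, then $u$ or $u\iota$ fixes a point, so $u\in\l\iota\r$.

Suppose that $y\ne1$, and write $u(b,\beta)=(y(b),\beta+\eta(b))$. We have $u=\tau_{p,u(p)}$ for $p=(b,0)$. Evaluating at $(c,0)$ gives
\[\omega^z(\{b,y(b),c,y(c)\})=\eta(b)+\eta(c)\]
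whenever $b$ and $c$ lie in different $\l y\r$-orbits. So, for any three $\l y\r$-orbits, an even number of the three blocks formed by pairs of them are $z$-invariant. If $y=z$, then all three are. If $y\ne z$, take the orbits of $b$, $z(b)$ and $c$, where $c$ is outside the $\l y,z\r$-orbit of $b$. Then exactly one of the three blocks is $z$-invariant. Both cases give a contradiction.
\smallskip

\noindent{\bf(2)} {\it Any lifts of a generating set of $\calD$ generate $\widetilde{\calD}$.}

The subsystem $Y$ generated by the lifts meets every fibre. Suppose that it meets each fibre once. Then $\widetilde{\calD}\cong\calD[0]$ by Lemma \ref{lem:cons}(3),(4). But the centre of $\calD[0]$ contains $(a,\alpha)\mapsto(z(a),\alpha)$ as well as $\iota$, contrary to {\bf(1)}. So $Y$ contains a fibre $\{p,\iota(p)\}$. Then $Y$ is invariant under $\tau_{p,\iota(p)}=\iota$, and so it contains every point.
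\smallskip

Now let $\calT_3=\calA_3$, and let $\calT_{m+1}=\calT_m[\omega^z]$ for some $1\ne z\in Z(\calT_m)$. By {\bf(1)}, $\calT_{m+1}/Z(\calT_{m+1})=\calT_m$, so $\calT_m$ has order $2^m$ and class $m-2$. The system $\calA_3$ is generated by four points, and by {\bf(2)} so is every $\calT_m$.

As noted in the introduction, examples of unbounded class are due to Guelzow. We do not claim that this family differs from his.
\end{example}

\begin{example}\label{ex:inf}
Choose four generators of $\calT_3$, and lift them successively to $\calT_4,\calT_5,\dots$. The four resulting sequences generate a subsystem $\calT_\infty$ of the inverse limit of the $\calT_m$. It satisfies \eqref{eq:skein} and \eqref{eq:loc}, and it maps onto every $\calT_m$. So it is infinite and locally projective. In particular, the variety of semi-Boolean SQS-skeins is not locally finite.

Suppose that $\tau_{ab}\in Z(\calT_\infty)$, where $a=(a_m)$ and $b=(b_m)$. By surjectivity and Lemma \ref{lem:centre}(1), $\tau_{a_mb_m}\in Z(\calT_m)$. For $m\geq4$ this gives $a_{m-1}=b_{m-1}$, by Example \ref{ex:tower}. Hence $a=b$, and $Z(\calT_\infty)=1$.
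\end{example}

\section{The case $t=3$}\label{sec-three}

This section deals with {\bf(A)}. Throughout, $\calD=(\calP,\calB)$ is a locally projective quadruple system of order $v$, and $o$ is a fixed point of $\calP$.

\begin{proposition}\label{prop:centre}
If $v>1$, then $Z(\calD)\ne1$.
\end{proposition}

A {\it frame} is a pair $(a,g)$ with $a\in\calP$ and $g\in\Sym(\calP)$. For $i\in\calP$, define a map $s_i$ on frames by
\[s_i(a,g)=(b,\ \tau_{ab}\,g),\quad\mbox{where }b=g(i).\]
One may think of $g$ as a labelling of the possible steps from $a$. The map $s_i$ takes the step labelled $i$ and carries the labelling along.

\begin{lemma}\label{lem:frames}
For all $i,j\in\calP$ and all frames $(a,g)$,
\[s_js_i(a,g)=\big(\mu(a,b,c),\ \tau_{bc}\,g\big),\quad\mbox{where $b=g(i)$ and $c=g(j)$.}\]
In particular, $s_i^2=1$ and $s_is_j=s_js_i$.
\end{lemma}

\begin{proof}
The first step leads to $(b,\tau_{ab}g)$. The second leads to the point $e=\tau_{ab}g(j)=\mu(a,b,c)$, with labelling $\tau_{be}\tau_{ab}g$. By \eqref{eq:loc} at the point $b$, and then by \eqref{eq:skein},
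\[\tau_{be}\tau_{ba}=\tau_{b,\mu(a,b,e)}=\tau_{bc}.\]
This proves the formula. It is symmetric in $b$ and $c$, and it gives $(a,g)$ when $b=c$.
\end{proof}

A {\it walk} is any finite sequence $a_0,a_1,\dots,a_n$ of points. Its {\it product} is
\[\tau_{a_{n-1}a_n}\cdots\tau_{a_1a_2}\tau_{a_0a_1},\]
which maps $a_0$ to $a_n$. Walks can be concatenated and reversed. So the products of the walks from $o$ to $o$ form a group $K$, and $K$ fixes $o$.

\begin{lemma}\label{lem:hol}
The group $K$ is a $2$-group.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:frames}, the maps $s_i$ generate an elementary abelian group of order dividing $2^v$. Let $\calO$ be its orbit containing the frame $(o,1)$. Then $|\calO|$ is a power of $2$.

From a frame $(a,g)$ we can step to any point $b$, by applying $s_i$ with $i=g^{-1}(b)$. Hence $(a,g)\in\calO$ if and only if $g$ is the product of a walk from $o$ to $a$. This holds if and only if $g\in\tau_{oa}K$. Therefore $|\calO|=v|K|$, and the result follows.
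\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centre}]
The $2$-group $K$ acts on $\calP\setminus\{o\}$, a set of odd size. So it fixes a point $c\ne o$. Let $z=\tau_{oc}$. Then $z\ne1$, and $z(a)=\mu(o,c,a)=\tau_{oa}(c)$ for every point $a$.

Let $a,b\in\calP$. The product $\tau_{bo}\tau_{ab}\tau_{oa}$ of the walk $o,a,b,o$ lies in $K$, so it fixes $c$. Thus $\tau_{ab}(z(a))=z(b)$. By the symmetry of $\mu$, this reads
\[\tau_{a,z(a)}(b)=z(b).\]
As $b$ is arbitrary, $z=\tau_{a,z(a)}\in T_a$. As $a$ is arbitrary, $z\in Z(\calD)$.
\end{proof}

\section{The number of systems}\label{sec-count}

This section deals with {\bf(B)}. Let $\calD=(\calP,\calB)$ be a locally projective quadruple system of order $v=2^m$, where $m\geq0$. We show that no system of this order has more doublings than the Boolean one.

\begin{proposition}\label{prop:dim}
We have $\dim H(\calD)\leq v-1-\frac12m(m+1)$, with equality for $\calD=\calA_m$.
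\end{proposition}

By Example \ref{ex:RM}, it follows that $H(\calA_m)$ is the space of Boolean functions in $m$ variables modulo those of degree at most $2$.

The proof needs a second application of frames. Let $\calF(\calD)$ be the space of functions $M:\calP\times\calP\to\FF_2$ such that, for all $a,b\in\calP$, the function $M(a,\cdot)+M(b,\cdot)$ is invariant under $\tau_{ab}$.

\begin{lemma}\label{lem:flat}
We have $\dim\calF(\calD)\leq3v-m-2$.
\end{lemma}

\begin{proof}
The functions $(a,x)\mapsto\alpha(a)+\beta(x)$ form a subspace $\calF_0$ of $\calF(\calD)$, of dimension $2v-1$. Take a basis $M_1,\dots,M_d$ of a complement, and put $M=(M_1,\dots,M_d)$, with values in $W=\FF_2^d$. We must show that $d\leq v-m-1$.

Let $\Gamma$ be the complete bipartite graph on $\calP\times\FF_2$, in which the edge joining $(a,0)$ and $(x,1)$ has weight $M(a,x)$. Fix $o\in\calP$. The total weights of the closed walks of $\Gamma$ at $(o,0)$ form a subspace $W_0$ of $W$, and it contains every vector
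\[M(a,x)+M(a,o)+M(o,x)+M(o,o).\]
If a linear form $\lambda$ vanishes on $W_0$, then $\lambda\circ M\in\calF_0$, and so $\lambda=0$. Hence $W_0=W$. It follows that every vertex of $\Gamma$ can be reached from $(o,0)$ by a walk of any prescribed weight.

Now extend the maps $s_i$ to quadruples $(a,g,\varepsilon,w)$, where $(a,g)$ is a frame, $\varepsilon\in\FF_2$ and $w\in W$. With $b=g(i)$, put
\[s_i(a,g,\varepsilon,w)=(b,\ \tau_{ab}g,\ \varepsilon+1,\ w+w'),\]
where $w'$ is the weight of the edge joining $(a,\varepsilon)$ and $(b,\varepsilon+1)$. Clearly $s_i^2=1$. Let $c=g(j)$ and $e=\mu(a,b,c)$. By Lemma \ref{lem:frames}, the images under $s_js_i$ and $s_is_j$ agree in the first three coordinates. Their last coordinates differ by
\[\begin{array}{ll}
M(a,b)+M(e,b)+M(a,c)+M(e,c)&\mbox{if }\varepsilon=0,\\[2pt]
M(b,a)+M(c,a)+M(b,e)+M(c,e)&\mbox{if }\varepsilon=1.
\end{array}\]
The first sum is zero since $c=\tau_{ae}(b)$, and the second is zero since $e=\tau_{bc}(a)$. So the extended maps commute.

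Thus the orbit of $(o,1,0,0)$ has at most $2^v$ elements. Every walk of $\Gamma$ from $(o,0)$ can be followed by applying suitable maps $s_i$, so every triple $(a,\varepsilon,w)$ occurs in this orbit. Hence $2v\cdot2^d\leq2^v$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $\Phi$ be the space of functions $\varphi:\calP\times\calP\to\FF_2$ such that, for each block $B$, the sum $\sum_{x\in B}\varphi(a,x)$ is the same for all $a\in B$. Equivalently, for all $a,b\in\calP$,
\begin{equation}\label{eq:Phi}
\varphi(a,x)+\varphi(b,x)+\varphi(a,\tau_{ab}(x))+\varphi(b,\tau_{ab}(x))\quad\mbox{does not depend on }x.
\end{equation}
Taking these sums gives a linear map from $\Phi$ onto $\Adm(\calD)$. Its kernel consists of all $\varphi$ for which each $\varphi(a,\cdot)$ is an affine function on $(\calP,+_a)$. Hence
\begin{equation}\label{eq:Adm}
\dim\Adm(\calD)=\dim\Phi-v(m+1).
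\end{equation}

By Proposition \ref{prop:centre}, there are systems $\calD=\calD_0,\calD_1,\dots,\calD_m$ such that $\calD_{k+1}=\calD_k/\l z_k\r$ with $1\ne z_k\in Z(\calD_k)$. Let $\calP_k$ be the point set of $\calD_k$, of size $v_k=2^{m-k}$. Each $\tau_{ab}$ acts on $\calP_k$ as the map $\tau$ attached to the images of $a$ and $b$.
\smallskip

{\bf(a)} Let $F_k$ be the space of functions $M:\calP\times\calP_k\to\FF_2$ such that $M(a,\cdot)+M(b,\cdot)$ is invariant under $\tau_{ab}$ for all $a,b\in\calP$. Let $M\in F_k$, and suppose that $a$ and $a'$ have the same image in $\calP_k$. For every $b$, the maps $\tau_{ab}$ and $\tau_{a'b}$ agree on $\calP_k$. So $M(a,\cdot)+M(a',\cdot)$ is invariant under $T_a$, and is therefore constant. Thus $M$ is determined by its rows at a set of representatives for $\calP_k$, which form an element of $\calF(\calD_k)$, together with $v-v_k$ constants. By Lemma \ref{lem:flat},
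\[\dim F_k\leq v+2v_k-(m-k)-2.\]

{\bf(b)} Let $\Phi_k$ consist of those $\varphi\in\Phi$ for which $\varphi(a,x)$ depends only on $a$ and on the image of $x$ in $\calP_k$. Then $\Phi_0=\Phi$ and $\dim\Phi_m=v$. For $k<m$, regard $\varphi\in\Phi_k$ as a function on $\calP\times\calP_k$, and put
\[M(a,x)=\varphi(a,x)+\varphi(a,z_k(x)).\]
This is a function on $\calP\times\calP_{k+1}$. Add the values of \eqref{eq:Phi} at $x$ and at $z_k(x)$. Since $z_k$ commutes with $\tau_{ab}$, the result says that $M\in F_{k+1}$. The linear map $\varphi\mapsto M$ has kernel $\Phi_{k+1}$, so $\dim\Phi_k\leq\dim\Phi_{k+1}+\dim F_{k+1}$.
\smallskip

Combining {\bf(a)} and {\bf(b)}, we obtain
\[\dim\Phi\leq v+\sum_{k=1}^m\big(v+2v_k-(m-k)-2\big)=v(m+1)+2v-2-\tfrac12m(m+3).\]
By \eqref{eq:Adm}, $\dim\Adm(\calD)\leq2v-2-\frac12m(m+3)$. If $\partial\psi=0$, then $\psi$ is affine on $(\calP,+_a)$, so $\dim\Cob(\calD)\geq v-m-1$. Subtracting gives the stated bound. Equality for $\calA_m$ follows from \eqref{eq:RM}.
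\end{proof}

\begin{lemma}\label{lem:count}
We have $N(1)=N(2)=N(4)=N(8)=1$ and $N(16)=2$. For $v=2^m$ with $m\geq2$, we have $\frac12v-2m^2\leq\log_2N(v)<v$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:centre} and Lemma \ref{lem:cons}(2),(3), a system of order $2^{k+1}$ is determined up to isomorphism by a system $\calD'$ of order $2^k$ and an element of $H(\calD')$. So Proposition \ref{prop:dim} gives
\[\log_2N(2^{k+1})\leq\log_2N(2^k)+2^k-1-\tfrac12k(k+1).\]
The increment on the right is $0$ for $k\leq2$, and $1$ for $k=3$. As $\calT_4\not\cong\calA_4$, the small values follow. Summing over $k<m$ gives $\log_2N(v)<v$.

For the lower bound, let $\calA=\calA_{m-1}$, and fix a locally projective system $\calD$ of order $v$. An isomorphism $\calA[\omega]\to\calD$ determines an involution $z\in Z(\calD)$, the image of $\iota$, and an isomorphism $\calA\to\calD/\l z\r$. By Lemma \ref{lem:cons}(3), these two data determine the class of $\omega$ in $H(\calA)$. So $\calD$ arises from at most $(v-1)\,|\AGL(m-1,2)|<2^{m^2}$ classes. By \eqref{eq:RM},
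\[\log_2N(v)\geq\tfrac12v-1-\tfrac12m(m-1)-m^2\geq\tfrac12v-2m^2.\qedhere\]
\end{proof}

\section{The case $t\geq4$}\label{sec-four}

It remains to deal with {\bf(C)}.

\begin{proposition}\label{prop:four}
There is no locally projective $S(t,t+1,v)$ with $t\geq4$ and $v>t+1$.
\end{proposition}

\begin{proof}
Passing to the derived system at $t-4$ points, we may assume that $t=4$ and $v>5$. The derived quadruple systems are locally projective, so $v=2^m+1$ with $m\geq3$.

Fix a block $B$, and let $\Delta=\calP\setminus B$. For distinct $x,y\in B$ and $p\in\Delta$, let $u_{xy}(p)$ be the fifth point of the block containing $p$ and $B\setminus\{x,y\}$. Distinct blocks share at most three points, so $u_{xy}(p)\in\Delta$. Thus $u_{xy}$ is a fixed-point-free involution of $\Delta$.

Write $B=\{a,b,c,d,e\}$ in any order. The derived system at $\{a,b\}$ is a projective space over $\FF_2$ in which $\{c,d,e\}$ is a line. In this space
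\[u_{de}(p)=p+c,\qquad u_{ce}(p)=p+d,\qquad u_{cd}(p)=p+e.\]
Hence $u_{de}u_{ce}=u_{cd}$. It follows that the four involutions $u_{xe}$ commute, and that $\{x,y\}\mapsto u_{xy}$ extends to an action on $\Delta$ of the group of even subsets of $B$ under symmetric difference. This group has order $16$.

A point stabilizer contains no $2$-subset of $B$. The sum of two distinct $4$-subsets is a $2$-subset, so the stabilizer has order at most $2$. Therefore every orbit has length $8$ or $16$. But $|\Delta|=2^m-4$ is not divisible by $8$, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:four}, $t=3$. Hence $v=2^m$, and $m\geq3$ since $v>4$.

Part {\bf(1)} follows from Proposition \ref{prop:centre} and Lemma \ref{lem:cons}(1),(2). Part {\bf(3)} is Lemma \ref{lem:count}.

For part {\bf(2)}, write $\calD=\calD'[\omega]$. The group $G(\calD)$ acts on the fibres as $G(\calD')$. The kernel of this action preserves each fibre, so it is an elementary abelian $2$-group. By induction on $m$, $G(\calD)$ is a $2$-group.

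By Proposition \ref{prop:centre}, factoring out the centre at least halves the order of a system with more than one point. So $\calD$ is nilpotent, say of class $c$. If $c\geq2$, then the quotient reached after $c-2$ steps is not Boolean, so it has order at least $16$ by Lemma \ref{lem:count}. Hence $2^{m-(c-2)}\geq16$, that is, $c\leq m-2$. The same bound is clear if $c=1$. It is attained by the systems $\calT_m$ of Example \ref{ex:tower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We prove resolvability by induction, the case $v=4$ being trivial. For $v\geq8$, write $\calD=\calD'[\omega]$. The blocks of $\calD$ are of two kinds.

Those of the first kind are the unions of two fibres. A one-factorization of the complete graph on the $v/2$ fibres divides them into parallel classes.

The others lie over the blocks $B$ of $\calD'$, eight over each $B$. The map $\iota$ divides these eight into four pairs, and each pair is a partition of $B\times\FF_2$. So each class in a resolution of $\calD'$ yields four parallel classes of $\calD$. Hence $\calD$ is resolvable.

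Finally, the orbits of $Z(\calD)$ are permuted by $\Aut(\calD)$, and by Proposition \ref{prop:centre} they are not singletons. If $\Aut(\calD)$ is primitive, then $Z(\calD)$ is transitive, and $\calD$ is Boolean by Lemma \ref{lem:centre}(3).
\end{proof}

\end{document}
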